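\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}

\DeclareMathOperator\Aut{Aut}
\DeclareMathOperator\Gal{Gal}
\DeclareMathOperator\PSL{PSL_2}
\DeclareMathOperator\PGL{PGL_2}
\DeclareMathOperator\PGammaL{P{\Gamma}L_2}
\DeclareMathOperator\ind{ind}
\DeclareMathOperator\orb{orb}
\DeclareMathOperator\sw{sw}
\newcommand\F{\mathbb F}
\newcommand\Line{{\mathbb P}^1}
\newcommand\cC{\mathcal C}
\newcommand\cM{\mathcal M}
\newcommand\z{\mathbf z}
\newcommand\w{\mathbf w}
\newcommand{\col}{\,{:}\,}
\renewcommand{\theenumi}{\roman{enumi}}

\title{Polynomials with $\operatorname{PSL}(2)$ monodromy in every degree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $q\ge4$ be a power of the characteristic of a field $k$. We list, up to
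composition with linear polynomials over $\bar k$, every separable
$f\in k[X]$ whose monodromy group has a transitive normal subgroup isomorphic
to $\PSL(q)$. No condition is placed on the degree, the ramification or the
decomposability of $f$. Guralnick and Zieve treated degree $q(q-1)/2$ under a
ramification hypothesis, which they and Rosenberg removed for even $q$. For
odd $q$ the excluded ramification yields a new one-parameter family. Its Galois
closures are smooth plane curves, which we characterize by their ramification.
\end{abstract}

\maketitle

\section{Introduction}

Let $k$ be a field of characteristic $p$, and let $f\in k[X]$ be separable,
meaning that $f'\ne0$. For $u$ transcendental over $k$, the Galois groups of
$f(X)-u$ over $k(u)$ and over $\bar k(u)$ are the \emph{arithmetic} and
\emph{geometric monodromy groups} of $f$. The splitting field over $\bar k(u)$
is the \emph{Galois closure} of $f$. The groups do not change when $f$ is
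replaced by a \emph{$k$-equivalent} polynomial $\ell_1\circ f\circ\ell_2$, with
$\ell_1,\ell_2\in k[X]$ linear. We say \emph{equivalent} for
$\bar k$-equivalent.

One would like to know the polynomials whose monodromy is neither alternating
nor symmetric. In characteristic zero the indecomposable ones are described in
\cite{Mu}. In positive characteristic Guralnick and Saxl \cite{GS} restricted
the possible groups, and new infinite families appear. One of these has socle
\[
L:=\PSL(q),\qquad q=p^e\ge4.
\]
Call a separable polynomial an \emph{$L$-polynomial} if its arithmetic
monodromy group has a transitive normal subgroup isomorphic to $L$. In this
paper we find all $L$-polynomials. Put $d=q(q-1)/2$ and $o=\gcd(2,q-1)$.

The $L$-polynomials of degree $d$ came to attention through the study of
exceptional polynomials \cite{FGS}. Guralnick and Zieve \cite{GZ} found all of
them whose Galois closure does not have genus $d$. Apart from eleven
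polynomials with $q\in\{11,23,59\}$, each is equivalent to one of
\[
g_m(X):=\begin{cases}
X(X^m+1)^{(q+1)/(2m)}\Bigl(\dfrac{(X^m+1)^{(q-1)/2}-1}{X^m}\Bigr)^{(q+1)/m}
 &\text{for $q$ odd,}\\[8pt]
X\bigl(T(X^m)/X^m\bigr)^{(q+1)/m}&\text{for $q$ even,}
\end{cases}
\]
where $m$ divides $(q+1)/o$ and $T(X)=X+X^2+X^4+\dots+X^{q/2}$. For even $q$,
the excluded genus is attained by $g_{q+1}$ and by the polynomials
\begin{equation}\label{even}
f_\lambda(X):=\Bigl(\frac{T(X)+\lambda}{X}\Bigr)^q
\left(T(X)+\frac{T(X)+\lambda}{\lambda+1}\,
T\Bigl(\frac{X(\lambda^2+\lambda)}{(T(X)+\lambda)^2}\Bigr)\right),
\quad\lambda\ne0,1,
\end{equation}
of Guralnick, Rosenberg and Zieve \cite{GRZ}. Two problems were deferred in
\cite[\S2]{GZ} to a sequel, which to our knowledge has not appeared: the
excluded genus for odd $q$, and all degrees other than $d$. Recent work on
exceptional polynomials, such as \cite{Fan}, concerns affine groups instead.
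Our first result solves the first problem.

\begin{thm}\label{family}
Let $q$ be odd. For $\lambda\in k\setminus\{\pm1\}$ put
$\Delta_\lambda(X):=X^q-2\lambda X^{(q+1)/2}+X+\lambda^2-1$ and
\[
f_\lambda(X):=X^{(q^2+1)/2}+
\frac{(\lambda-X^{(q+1)/2})^{q+1}-\Delta_\lambda(X)^{(q+1)/2}}{(1-X)^q}.
\]
Then $f_\lambda$ is an indecomposable polynomial of degree $d$ with geometric
monodromy group $\PGL(q)$. The map $\lambda\mapsto f_\lambda$ is a bijection
from $k\setminus\{\pm1\}$ to the set of $k$-equivalence classes of
$L$-polynomials in $k[X]$ of degree $d$ whose Galois closure has genus $d$.
\end{thm}

The Galois closure of $f_\lambda$ is the function field of the plane curve
\[
\cC_\lambda\colon\quad
2z_0^{q+1}+z_1^{q+1}+z_2^{q+1}=2\lambda(z_0^2+z_1z_2)^{(q+1)/2},
\]
on which $\PGL(q)\cong\operatorname{SO}_3(q)$ acts linearly. This pencil is
not new: in other coordinates it was studied by Borges, Korchm\'aros and
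Speziali \cite{BKS}. Mumford curves with the same group were studied by
Voskuil and van der Put \cite{VP}. What we need is that the ramification alone
forces a curve to lie in the pencil.

\begin{thm}\label{curve}
Let $k=\bar k$, let $q$ be odd, and let $E/k(u)$ be Galois with group
$G\in\{L,\PGL(q)\}$. Suppose that the inertia group over $\infty$ is a Borel
subgroup of $G$ with trivial second ramification group, and that exactly two
finite places ramify, both with index $2$. Then for some $\lambda\ne\pm1$ there
is an isomorphism $E\cong k(\cC_\lambda)$ which carries $G$ into
$\operatorname{SO}_3(q)$.
\end{thm}

Our solution of the second problem needs one more definition. The subfield of
$\bar k(v)$ fixed by $\PGL(q)$ is generated by Dickson's invariant
\[
t:=(v^{q^2}-v)^{q+1}/(v^q-v)^{q^2+1}.
\]
Suppose $K\le\PGL(q)$ is transitive on $\Line(\F_q)$. Choose a generator $y$ of
$\bar k(v)^K$ having its poles there, and let $e_c$ be the order of the
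stabilizer in $K$ of a point where $y=c$. After scaling $y$ we have
$t=g_K(y)$, where
\[
g_K(X):=\prod_{c\in y(\F_{q^2}\setminus\F_q)}(X-c)^{(q+1)/e_c}.
\]
The polyhedral groups $K\ne L$ of this kind are listed in Table~A.
\[
\begin{array}{c|ccc}
K&A_4&S_4&A_5\\ \hline
q&5,\,11&5,\,7,\,11,\,23&9,\,11,\,19,\,29,\,59
\end{array}
\]
\begin{center}Table A\end{center}

\begin{thm}\label{main}
Let $k$ be a field of characteristic $p>0$ and let $q\ge4$ be a power of $p$.
A separable $f\in k[X]$ is an $L$-polynomial if and only if it is equivalent
to a member of one of the four series
\begin{enumerate}
\item $X^m(X^m+1)^q$ and $X^{mq}(X^m+1)$, where $m\mid(q-1)/o$;
\item $g_m(X)$, where $m\mid(q+1)/o$; also $g_m(X^2)$ if $q$ and
$(q+1)/(2m)$ are odd; also $g_2(X^2+\sqrt{-1})$ if $q\equiv3\pmod4$;
\item $X^m(X^m-1)\bigl((X^{m(q-1)}-1)/(X^m-1)\bigr)^{q+1}$, where
$m\mid(q+1)/o$;
\item $f_\lambda(X)$ and $f_\lambda(X^2)$, for $q$ odd and
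$\lambda\in\bar k\setminus\{\pm1\}$; $f_\lambda(X)$ and $f_\lambda(X^2+X)$,
for $q$ even and $\lambda\in\bar k\setminus\{0,1\}$;
\end{enumerate}
or to one of the following, where $q\in\{4,5,7,8,9,11,19,23,29,59\}$:
\begin{enumerate}\setcounter{enumi}{4}
\item $g_K(X^m+c)^{1/j}$, where $(K,q)$ is in Table~A, $m\mid e_c$, and $j$ is
the largest integer for which this is a polynomial;
\item the degree-$q$ cover $\cC_\lambda/K\to\cC_\lambda/L$, where
$\lambda\ne\pm1$ and $(K,q)$ is $(S_4,7)$ or $(A_5,11)$;
\item for $q=7$, the polynomials $f_*(X):=(X^2+1)^3(X^2+X-2)$, $f_*(X^3+1)$ and
$f_*(X^3-2)$; for $q=8$, the polynomials $X(X^2+\omega X+1)^4$ with
$\omega\in\F_4\setminus\F_2$;
\item a polynomial of degree $n$ with monodromy group $A_n$ or $S_n$, where
$(q,n)$ is $(4,5)$, $(5,5)$ or $(9,6)$.
\end{enumerate}
\end{thm}

The cases overlap for small $q$. The polynomials in (i) come from additive
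trinomials, whose Galois groups are classical; see \cite{Ab} and Serre's
appendix to it. The $g_m$, the polynomials \eqref{even}, and the members of (v)
of degree $d$ are those of \cite{GZ,GRZ}. The examples in (vii) have
counterparts in characteristic zero \cite{Mu,BKN}. As in \cite{GZ}, we only
consider $q$ which are powers of the characteristic.

We follow the plan of \cite{GZ}: first the ramification, then the Galois
closure, then the polynomial. Two steps need other methods. In \cite{GZ,GRZ}
the Galois closure is recognized as an Artin--Schreier cover of a line. To
prove Theorem~\ref{curve} we instead construct the plane embedding directly,
by a Riemann--Roch count of equivariant vectors in the manner of Chevalley and
Weil. Secondly, in degrees other than $d$ the group $L$ can have a nontrivial
centralizer, and we must find every way in which this happens.

Section~2 contains the group theoretic reductions. Section~3 identifies the
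Galois closures and proves Theorem~\ref{curve}. In Section~4 we construct the
polynomials and prove Theorem~\ref{family}, and in Section~5 we show that the
list is complete. Facts about $\PGL(q)$ are gathered in an appendix.

\textbf{Notation:} From now on $k$ is algebraically closed unless we say
otherwise. We write $B$ for the Borel subgroup of $\PGL(q)$ fixing $\infty$,
$U$ for its group of translations, and $D$ for a dihedral subgroup of $\PGL(q)$
of order $2(q+1)$. Put $\Sigma_1=\Line(\F_q)$ and
$\Sigma_2=\F_{q^2}\setminus\F_q$. If $f=g\circ h$, we call $g$ a \emph{left
factor} of $f$.

\section{Group theory}

Let $f$ be an $L$-polynomial of degree $n$, at first over any field. Then $L$
lies in the geometric monodromy group $G$. Otherwise $L$ and $G$ would be
commuting transitive groups, hence regular and isomorphic, and $G$ would equal
its solvable inertia group at infinity. Conversely, we will see after
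Lemma~\ref{intrans} that a transitive normal copy of $L$ in $G$ is
characteristic. So nothing is lost by taking $k=\bar k$.

Write $u=f(x)$, let $E$ be the Galois closure, and put $H=\Gal(E/k(x))$. Let
$I$ be an inertia group over $u=\infty$; it is transitive. Consider a place $Q$
of $k(u)$ with inertia group $J$, and with ramification groups $J_i$ and $J^s$
in the lower and upper numbering \cite[Ch.~IV]{Se}. With $\orb$ denoting the
number of orbits, the degree of the different of $k(x)/k(u)$ over $Q$ is
$\ind Q=n-\orb J+\sw Q$, where
\[
\sw Q=\sum_{i\ge1}\frac{n-\orb J_i}{|J\col J_i|}
=\int_0^\infty(n-\orb J^s)\,ds.
\]
The same formula, applied to a single $J$-orbit, gives the different exponent
of the corresponding place. The Riemann--Hurwitz formula reads
\begin{equation}\label{RH}
\sum_{Q\ne\infty}\ind Q=\deg f'=n-1-\sw\infty.
\end{equation}
If every nonidentity element of $J$ has at most $\phi$ fixed points, then
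\begin{equation}\label{bounds}
n-\orb J\ge(1-1/|J|)(n-\phi).
\end{equation}
If $Q$ is wild, then $\ind Q$ is at least the number of points moved by $J_1$.
We also use two standard facts.
\begin{itemize}
\item[(T)] A tame extension of $k(u)$ unramified outside $0$ and $\infty$ is
$k(u^{1/j})$ for some $j$.
\item[(HA)] The upper jumps of an abelian extension are integers. So $J^1$ maps
onto any quotient of $J$ of order $p$, and $J^1=J_1$ if $J$ is abelian.
\end{itemize}

\subsection{The centralizer of $L$}
Let $C=C_G(L)$, which is semiregular. Put
\[
\bar G=G/C\le\PGammaL(q),\quad K=HC/C\cong H,\quad N=L\cap H,\quad
E_0=E^C,\quad F=E^L.
\]
Then $E=E_0F$ and $\bar G=LK$, and $\Gal(F/k(u))=G/L\cong K/N$. The group $HC$
gives a decomposition $f=g\circ h$ with $E_0^K=k(y)$ and $y=h(x)$. Here
$\deg h=|C|$, and $C$ maps isomorphically onto $(L\cap K)/N$. Identify the
roots of $f(X)-u$ with the cosets of $N$ in $L$. If $\gamma\in G$ and
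$\eta\in H\cap L\gamma$, then $\gamma$ acts by
\begin{equation}\label{action}
\ell N\longmapsto\bar\gamma\,\ell\,\bar\eta^{-1}N,
\end{equation}
where bars denote images in $\bar G$.

\begin{lemma}\label{regular}
If $N=1$, then $f$ has at most one finite branch point, and that point is tame.
\end{lemma}

\begin{proof}
Here $n=|L|$, and $H$ acts faithfully on $L$ by automorphisms. By
Lemma~\ref{fix}, nonidentity elements of $G$ have at most $\phi$ fixed points,
for some $\phi<n/q$.

Let $r=|I\col I_1|$, and let $m$ be the least positive integer with
$I_m\ne I_{m+1}$. The group $I_m/I_{m+1}$ embeds in $k$ so that a generator of
$I/I_1$ acts as $\zeta^m$, where $\zeta$ has order $r$ \cite[IV.2]{Se}. Thus
$I$ has a chief factor of order $|\F_p(\zeta^m)|$. Now $I$ embeds in
$G/C\times G/L\le\PGammaL(q)^2$, so this factor is a section of $L$ or of
$\PGammaL(q)/L$ and has order at most $q$. Hence $r/m\le q-1$. The orbits of
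$I_1$ have length $q$, so
\[
\sw\infty\ge(m/r)(n-n/q)\ge n/q>\phi.
\]
By \eqref{RH} the finite indices sum to less than $n-\phi$. Each branch point
contributes at least $(n-\phi)/2$, and a wild one at least $n-\phi$.
\end{proof}

\begin{lemma}\label{intrans}
$K$ does not contain $L$.
\end{lemma}

\begin{proof}
Otherwise $K=\bar G$, so $C$ is transitive and $N=1$. Both $E_0$ and $F$ then
have the nonsolvable group $\bar G$ over $k(u)$. By Lemma~\ref{regular} and
(T), both are wildly ramified at infinity. So the images $I'$ and $I''$ of $I$
in these two copies of $\bar G$ have nontrivial normal $p$-subgroups. Since $I$
is transitive, \eqref{action} gives $L\subseteq I'I''$. This contradicts
Lemma~\ref{factor}.
\end{proof}

In particular $|C|<|L|$, so $L$ is the only normal subgroup of $G$ isomorphic
to $L$. Moreover every nonlinear left factor of $g$, including $g$ itself, is
an $L$-polynomial with Galois closure $E_0$ and monodromy group $\bar G$.

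\subsection{The possible degrees}

\begin{lemma}\label{degrees}
Either $\deg g=q+1$ and $\bar I$ is cyclic and regular on $\Sigma_1$, or $K$ is
transitive on $\Sigma_1$. In the second case $g$ has a left factor of degree
$d$, or an indecomposable left factor of degree $n_0$, where $(q,n_0)$ is one
of
\[
(5,5),\quad(9,6),\quad(7,7),\quad(11,11),\quad(19,57),\quad(29,203).
\]
\end{lemma}

\begin{proof}
We have $\bar G=\bar IK$. If $p\mid\deg g$, apply Lemmas \ref{factor}
and~\ref{maximal}. If $p\nmid\deg g$, then $\bar I$ is cyclic of order
$\deg g$. Also $K$ contains a conjugate of $U$, and so fixes a point of
$\Sigma_1$. Thus $\bar I$ is transitive, hence regular, on $\Sigma_1$.
\end{proof}

In degree $d$ we use the following results; see \cite[Thms.~2.1 and 4.1, and
\S4.2]{GZ} and \cite[Thm.~1.2]{GRZ}.

\begin{thm}[Guralnick--Zieve, Guralnick--Rosenberg--Zieve]\label{known}
If $n=d$, then $G$ is $L$ or $\PGL(q)$, and one of the following holds.
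\begin{itemize}
\item[(a)] $f$ is equivalent to some $g_m$. The only possible finite branch
point of $g_m$ is $0$, with cyclic inertia group of order $(q+1)/m$. Also
$E=k(v,w)$ with $v^q-v=w^{m'}$, where $m'=m/\!\gcd(m,2)$ is the positive lower
jump of $I$.
\item[(b)] $q\in\{11,23,59\}$, the group $H$ is $A_4$, $S_4$ or $A_5$, and
$E=k(v,w)$ with $v^q-v=w^m$ and $m\in\{1,2,3,5\}$.
\item[(c)] $q$ is even and $f$ is equivalent to a polynomial \eqref{even}.
There is one finite branch point; it has $|J|=2$ and $J_2=1$.
\item[(d)] $q$ is odd, $G=\PGL(q)$ and $I_2=1$. There are two finite branch
points. Their inertia groups have order $2$, and exactly one lies in $L$.
\end{itemize}
Except in {\rm(b)}, $I$ is a Borel subgroup of $G$ and $H$ is conjugate to
$G\cap D$.
\end{thm}

The curve $v^q-v=w^m$ has genus $(q-1)(m-1)/2$. So for odd $q$, the field $E$
has genus $d$ precisely in case (d).

\subsection{Four sporadic degrees}

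\begin{lemma}\label{sporadic}
Suppose $f$ is indecomposable and $(q,n)$ is one of the last four pairs in
Lemma~\ref{degrees}. Then $G=L$, and one of the following holds.
\begin{itemize}
\item[(a)] $E=k(v,w)$ with $v^q-v=w^m$, where $m\in\{1,2,3,5\}$ and
$m<(q-1)/2$.
\item[(b)] $q\in\{7,11\}$, and $E/k(u)$ satisfies the hypotheses of
Theorem~\ref{curve}.
\end{itemize}
\end{lemma}

\begin{proof}
By Lemma~\ref{maximal}, $G=L$ and $H$ is $S_4$ or $A_5$. Elements of order
$p=q$ have no fixed points, so all finite branch points are tame. An element
$\sigma$ fixes $n|\sigma^L\cap H|/|\sigma^L|$ points, which gives the following
indices.
\[
\begin{array}{c|c|l}
(q,n)&\text{order: fixed points}&|J|\colon\ \ind Q\\ \hline
(7,7)&2\col3,\ \ 3\col1,\ \ 4\col1&2\col2,\ \ 3\col4,\ \ 4\col4\\
(11,11)&2\col3,\ \ 3\col2,\ \ 5\col1&2\col4,\ \ 3\col6,\ \ 5\col8,\ \ 6\col8\\
(19,57)&2\col5,\ \ 3\col3,\ \ 5\col2&2\col26,\ \ 3\col36,\ \ 5\col44,\ \
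 9\col50,\ \ 10\col50\\
(29,203)&2\col7,\ \ 3\col5,\ \ 5\col3&2\col98,\ \ 3\col132,\ \ 5\col160,\ \
 7\col174,\\ &&14\col188,\ \ 15\col188
\end{array}
\]
Write $|I|=qr$, so that $n/q$ divides $r$ and $r$ divides $(q-1)/2$. Let $m$ be
the positive lower jump of $I$. Since $I/I_1$ acts faithfully on $I_1$, we have
$\gcd(m,r)=1$. By \eqref{RH} the finite indices sum to $n-1-(m/r)(n-n/q)$.
Comparison with the table leaves three possibilities. The first is (b). In the
second, $m=1$ and there is one finite branch point, with $|J|=r$ (or none, if
$r=1$). Then $E$ would have the negative genus $1-|L|/(qr)$.

In the third, $r=(q-1)/2$, $m\in\{1,2,3,5\}$ and $m<r$, and there is one finite
branch point, with $|J|=(q+1)/(2m)$. Then $E$ has genus $(q-1)(m-1)/2$. The
group $I_1$ fixes just one place, so Riemann--Hurwitz gives $E^{I_1}=k(w)$. We
may assume that this place is the pole of $w$, and that $I/I_1$ is generated by
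$w\mapsto\zeta w$. Thus $E=k(v,w)$, where $v^q-v=R(w)$ for a polynomial $R$ of
degree $m$ with $R(0)=0$. As $m<p$, the field $E$ determines $R$ up to a factor
in $\F_p^*$. Hence $R(\zeta w)=\zeta^mR(w)$, and $m<r$ forces $R$ to be a
monomial.
\end{proof}

\section{Characterizing curves by ramification}

\subsection{Two finite branch points}
Let $q$ be odd, and let $W$ be a three-dimensional $\F_q$-space with a
nondegenerate symmetric form $\langle\ ,\ \rangle$. Let $\Phi$ be the $q$-th
power map on coordinates with respect to an $\F_q$-basis, and put
\[
\xi_i(\z)=\langle\z,\Phi^i\z\rangle.
\]
These are the classical invariants of the finite orthogonal group
(cf.\ \cite{CK}). For $W=\F_q\oplus\F_{q^2}$ we can choose coordinates over $k$
so that
\[
\xi_0=z_0^2+z_1z_2\quad\text{and}\quad\Phi(z_0,z_1,z_2)=(z_0^q,z_2^q,z_1^q).
\]
Then $\cC_\lambda$ is the curve $\xi_1=\lambda\xi_0^{(q+1)/2}$. All the forms on
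$W$ are similar, and scaling the form replaces $\lambda$ by $\pm\lambda$. So we
may compute with any of them.

If $\lambda\ne\pm1$, then $\cC_\lambda$ is smooth, hence irreducible of genus
$d$. For at a singular point $\Phi\z=\lambda\xi_0^{(q-1)/2}\z$. We can then
scale $\z$ to be $\F_q$-rational, which gives $\xi_0\in\F_q^*$ and
$\lambda=\pm1$.

\begin{proof}[Proof of Theorem~\ref{curve}]
We begin with the completion at a place over $\infty$, whose inertia group $I$
has order $qr$ with $r\in\{q-1,(q-1)/2\}$. By the Katz--Gabber theorem
\cite[Thm.~1.4.1]{Ka}, this local extension is the completion of a Galois cover
of $\Line$ with group $I$ which is tame over $0$ and unramified outside $0$ and
$\infty$. That cover has genus zero, because
\[
-2qr+(qr-1+q-1)+q(r-1)=-2.
\]
So the completion is $k((1/Y))$, where each $\sigma\in I$ satisfies
$\sigma^{-1}(Y)=aY+b$ with $a,b\in k$. The $r$-th roots of unity generate
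$\F_q$. Hence, after an affine change of $Y$, the map
$\sigma\mapsto\bigl(\begin{smallmatrix}a&b\\0&1\end{smallmatrix}\bigr)$ is an
isomorphism from $I$ onto $G\cap B$. Every automorphism of $G\cap B$ acts
semilinearly on $U$, and is induced by $\PGammaL(q)$. So we may identify
$\Gal(E/k(u))$ with $G$ in such a way that this map is the inclusion.

Take $W=\F_q^3$ with the quadratic form $a_2^2-a_1a_3$. Embed $G$ in
$\operatorname{SO}(W)$ through its action on the conic of vectors $(X^2,X,1)$.
This representation is irreducible. Let $c_1,c_2$ be the finite branch points,
and put
\[
\delta=\sqrt{(u-c_1)(u-c_2)},\qquad E'=E(\delta),\qquad\Gamma=\Gal(E'/k(u)).
\]
Then $E'/E$ is unramified. Let $\varepsilon$ be the character by which $\Gamma$
acts on $\delta$, and let $\rho\colon\Gamma\to\operatorname O(W)$ be the above
representation multiplied by $\varepsilon$. Thus $\det\rho=\varepsilon$, the
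inertia groups over $c_1$ and $c_2$ act by reflections, and $\varepsilon$ is
trivial on the inertia groups over $\infty$.

Call $\z\in W\otimes E'$ \emph{equivariant} if
$\sigma^{-1}(\z)=\rho(\sigma)\z$ for all $\sigma\in\Gamma$. By Galois descent,
the equivariant vectors which are integral over $k[u]$ form a free
$k[u]$-module $\cM$ of rank three. Consider the determinant of a basis of
$\cM$. It transforms by $\varepsilon$, and it is a unit at unramified finite
places. Over $c_i$, choose a uniformizer $\pi$ negated by inertia and an
eigenbasis $\mathbf e_1,\mathbf e_2,\mathbf e_3$ of the reflection, with
$\mathbf e_3$ negated. The completion of $\cM$ has basis
$\mathbf e_1,\mathbf e_2,\pi\mathbf e_3$, so the determinant has a simple zero.
It is therefore a constant multiple of $\delta$.

At infinity put $s=Y^q-Y$. The vectors
\[
\w_0=s^{-1}(Y^2,Y,1),\qquad\w_1=(2Y,1,0),\qquad\w_2=u^{-1}(s,0,0)
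\]
are $I$-equivariant, and their determinant is $-u^{-1}$. Their
$k[[1/u]]$-span and $\cM$ glue to a vector bundle of rank $3$ on the $u$-line.
Since $\delta/u^{-1}$ has a double pole at $u=\infty$, the bundle has degree
$-2$, and so Euler characteristic $1$. Hence there is a nonzero $\z\in\cM$ with
\[
\z=\alpha\w_0+\beta\w_1+\gamma\w_2,\qquad\alpha,\beta,\gamma\in k[[1/u]].
\]

The valuations of $\w_0,\w_1,\w_2$ are $q-2$, $-1$ and $qr-q$. If $\beta$ were
not a unit, then $\z$ would vanish at every place over $\infty$ and have no
poles, so it would be zero. We may therefore assume $\beta(\infty)=1$. Each
$\xi_i(\z)$ is $\Gamma$-invariant and integral, so lies in $k[u]$. We have
$\xi_0(\z)=\beta^2-\alpha\gamma/u$, whence $\xi_0(\z)=1$. The pole order of
$\xi_1(\z)$ is at most $q+1$, while that of $u$ is $qr>q+1$. So $\xi_1(\z)$ is
a constant $\lambda$.

The $\F_q$-linear forms vanishing at $\z$ are permuted by $\Gamma$, so by
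irreducibility there are none but zero. Thus the Moore determinant
$\det(\z,\Phi\z,\Phi^2\z)$ is nonzero. It transforms by $\varepsilon$, so its
square is not a square in $k(u)$. Up to a constant, its square is the Gram
determinant
\[
(1-\lambda^2)^{q+1}-\bigl(\xi_2(\z)-\lambda^{q+1}\bigr)^2.
\]
Hence $\lambda\ne\pm1$.

The ratios of the coordinates of $\z$ lie in $E$, and define an equivariant map
to $\cC_\lambda$. It is nonconstant, as $\xi_0(\z)=1$ and $\z$ has a pole. The
poles of $\z$ are simple and lie over the $q+1$ infinite places of $E$, so the
pullback of a line has degree at most $q+1$. Since $\cC_\lambda$ has degree
$q+1$, the map is birational.
\end{proof}

\subsection{Artin--Schreier curves}
The next lemma, a variant of an argument in \cite[\S4.2]{GZ}, applies to
Theorem~\ref{known}(b) and Lemma~\ref{sporadic}(a).

\begin{lemma}\label{AS}
Let $q=p$, and let $E=k(v,w)$ with $v^q-v=w^m$, where $m<(q+1)/2$ is $1$ or a
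prime. Suppose $G\le\Aut_k(E)$ is isomorphic to $L$ or $\PGL(q)$. Then, for a
suitable generator $v$ of $k(v)$, we have $E^G=k(u)$ and $E=k(v,u)$, where
$u^j=t$ for some $j$ prime to $p$.
\end{lemma}

\begin{proof}
For $m=1$, use the conjugacy of the subgroups of $\PGL(k)$ isomorphic to $G$.
Let $m$ be prime. If an automorphism $\sigma$ moved $k(v)$, then
$E=k(v,\sigma v)$, and Castelnuovo's inequality would give
$(q-1)(m-1)/2\le(m-1)^2$. This is false, so $G$ preserves $k(v)$. It acts
faithfully there, as it has no nontrivial cyclic normal subgroup, and it
preserves the branch locus $\Sigma_1$ of $E/k(v)$. Hence $k(v)^G$ is $k(t)$ or
$k(\sqrt t)$, and $E=k(v)E^G$. The extension $E^G/k(v)^G$ has degree $m<p$ and
is unramified outside $t=0,\infty$. Now apply (T).
\end{proof}

\section{Constructing the polynomials}

\subsection{The one-parameter families}\label{families}

\begin{proof}[Proof of Theorem~\ref{family}]
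First let $k=\bar k$, and put $E=k(\cC_\lambda)$. Take for $D$ the stabilizer
of the point $(1\col0\col0)$, and put
\[
x=z_0^2/\xi_0,\qquad u=\xi_2/\xi_0^{(q^2+1)/2}.
\]
The nonconstant function $x$ is $D$-invariant and has degree at most $2(q+1)$,
so $E^D=k(x)$. To compute $u$, normalize $\xi_0=1$ and put
$\mu=\lambda-x^{(q+1)/2}$. Then $z_1z_2=1-x$. The elements $\alpha=z_1^{q+1}$
and $\beta=z_2^{q+1}$ have sum $2\mu$ and product $(1-x)^{q+1}$, so they are
$\mu\pm\sqrt{\Delta_\lambda(x)}$. Thus
\[
u=x^{(q^2+1)/2}+\tfrac12(1-x)(\alpha^{q-1}+\beta^{q-1})
\]
is a polynomial in $x$. It equals $f_\lambda(x)$, because
$\alpha^q\beta+\alpha\beta^q=2\mu^{q+1}-2\Delta_\lambda(x)^{(q+1)/2}$. Also
\[
(1-X)^qf_\lambda=X^{(q^2+1)/2}-\lambda X^{q(q+1)/2}-\lambda^qX^{(q+1)/2}
+\lambda^{q+1}-\Delta_\lambda^{(q+1)/2},
\]
so $f_\lambda$ has leading term $(\lambda+1)X^d$. Hence $[E\col k(u)]=q^3-q$,
and $k(u)$ is the fixed field of $\PGL(q)$. Since $D$ is a maximal subgroup
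with trivial core, $f_\lambda$ is indecomposable and its Galois closure is $E$.
As $E$ has genus $d$, we are in case (d) of Theorem~\ref{known}. Conversely, by
Theorem~\ref{curve}, every polynomial in that case is equivalent to some
$f_\lambda$.

By Lemma~\ref{reflections}, $E/k(x)$ has $q+1$ finite branch points. One has
inertia group the centre of $D$. It is $x=0$, since the central involution
fixes the line $z_0=0$. The other $q$ have inertia generated by reflections of
$D$. The cyclic subgroup of index two has fixed field
$k(x,\sqrt{\Delta_\lambda(x)})$, so these are the roots of $\Delta_\lambda$.
Now suppose $f_{\lambda'}=\ell_1\circ f_\lambda\circ\ell_2$. It follows that
$\ell_2=aX$ and $\Delta_\lambda(aX)=a^q\Delta_{\lambda'}(X)$. Comparing
coefficients gives in turn $a^{q-1}=1$, $\lambda'=\pm\lambda$, $a=1$ and
$\lambda'=\lambda$. So both $\ell_i$ are the identity.

Finally let $k$ be arbitrary, with separable closure $k^s$. Suppose that
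$f=\ell_1\circ f_\lambda\circ\ell_2$ lies in $k[X]$, where $\ell_2=a(X-b)$ and
the data are over $\bar k$. The roots of $f'$ are simple, so they and the
critical values $c$ of $f$ lie in $k^s$. The remaining roots of $f-c$ are
simple, so they lie in $k^s$ too. They are the preimages under $\ell_2$ of the
roots of $X\Delta_\lambda$. Hence $b\in k^s$ and
$a^{-q}\Delta_\lambda(aX)\in k^s[X]$. This shows that $a^{q-1}$, then $a$, then
$\lambda$ and $\ell_1$ are defined over $k^s$. By the uniqueness just proved
they are Galois invariant, so they are defined over $k$.
\end{proof}

Let $q\in\{7,11\}$. The double cover $\cC_\lambda/L\to\cC_\lambda/\PGL(q)$ is
branched at $\infty$ and at the finite point whose inertia is not in $L$. So
$\cC_\lambda\to\cC_\lambda/L$ also has the ramification of
Theorem~\ref{curve}. The group $K$ of Theorem~\ref{main}(vi) is transitive on
$\Sigma_1$, so $\cC_\lambda/K\to\cC_\lambda/L$ is totally ramified at $\infty$,
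with $\ind\infty=q+1$. By the table in Lemma~\ref{sporadic}, each finite branch
point has index $(q-3)/2$. The total is $2q-2$, so $\cC_\lambda/K$ has genus
zero. Thus the covers in (vi) are $L$-polynomials.

\begin{lemma}\label{noquad}
If $q$ is even and $a\ne0$, then $f_\lambda(X^2+aX)$ has no quadratic left
factor.
\end{lemma}

\begin{proof}
By Theorem~\ref{known}(c) and Lemma~\ref{reflections},
$\deg f_\lambda'=d-q/2$. So the derivative of $f_\lambda(X^2+aX)$ has degree
$2d-q\ge d$. A quadratic left factor would make this degree less than $d$.
\end{proof}

\begin{prop}\label{double}
The polynomials $f_\lambda(X^2)$ for odd $q$, and $f_\lambda(X^2+X)$ for even
$q$, are $L$-polynomials.
\end{prop}

\begin{proof}
Let $q$ be odd, and keep the notation above. Every quadratic subextension of
$E/k(x)$ ramifies at a place with reflection inertia, so $\sqrt x\notin E$.
Hence $E(\sqrt x)$ is the function field of the affine curve $\xi_0=1$,
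$\xi_1=\lambda$, with $\sqrt x=z_0$. It is Galois over $k(u)$ with group
$\operatorname O(W)=\PGL(q)\times\{\pm1\}$. The group $L$ is transitive on the
conjugates of $x$, and the reflections of $D$ which lie in $L$ negate $z_0$. So
$L$ is transitive on the roots of $f_\lambda(X^2)-u$.

Let $q$ be even. On $\F_{q^2}\oplus\F_q^2$ take the quadratic form
$z_0^2+z_0z_3+z_1z_2$, with $\Phi\z=(z_0^q,z_2^q,z_1^q,z_3^q)$. Define $\xi_1$
and $\xi_2$ using its polar form. The isometries which preserve the function
$z_3$ form the stabilizer of a nonsingular vector. This group is $L\times C_2$,
with $C_2$ generated by $z_0\mapsto z_0+z_3$ \cite[\S4.1]{KL}. It acts on the
affine curve where the form vanishes, $z_3=1$ and $\xi_1=\lambda$:
\[
x:=z_1z_2=z_0^2+z_0,\qquad z_1^{q+1}+z_2^{q+1}=T(x)+\lambda=:\mu.
\]
The second equation defines the smooth plane curve of \cite{GRZ}, on which $L$
acts faithfully. Computing as in odd characteristic gives
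\[
\xi_2=\mu^{q+1}x^{-q}\,T(x^{q+1}/\mu^2)+T(x)+T(x)^q.
\]
Since $x^q=x+\mu^2+\mu+\lambda^2+\lambda$, we have
\[
x^{q+1}/\mu^2=x+x/\mu+(x/\mu)^2+x(\lambda^2+\lambda)/\mu^2.
\]
Substitution yields $\xi_2=(\lambda+1)f_\lambda(x)+\lambda+\lambda^q$. As
$[k(z_1,z_2)\col k(x)]\le2(q+1)$, the field $k(z_1,z_2)$ is the Galois closure
of $f_\lambda$. It does not contain $z_0$, because its quadratic subextension
over $k(x)$ ramifies at finite places. So $k(z_0,z_1,z_2)/k(\xi_2)$ is Galois
with group $L\times C_2$. If $L$ were intransitive on the conjugates of $z_0$,
then $k(z_0)$ would contain a quadratic extension of $k(\xi_2)$. This is
excluded by Lemma~\ref{noquad}.
\end{proof}

\subsection{Polynomials of Kummer type}
Let $\Theta$ be the union of the fields $k(t^{1/j})$ with $p\nmid j$, and put
$\Omega=\Theta(v)$. Say that $f$ has \emph{Kummer type} if, after replacing $f$
by an equivalent polynomial, there is an $x\in\Omega$ with $f(x)^j=t^{\pm1}$
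for some $j$ prime to $p$.

\begin{prop}\label{kummer}
Up to equivalence, the $L$-polynomials of Kummer type are precisely those in
{\rm(i), (ii), (iii)} and {\rm(v)} of Theorem~\ref{main}.
\end{prop}

\begin{proof}
Fix the sign. The function $t_0=t^{\pm1/o}\in k(v)$ has divisor
$a_0\Sigma_0-a_\infty\Sigma_\infty$. Here
$\{\Sigma_0,\Sigma_\infty\}=\{\Sigma_1,\Sigma_2\}$, and $a_0,a_\infty$ are the
coprime integers $(q+1)/o$ and $q(q-1)/o$ in the appropriate order. Thus
$\Theta\cap k(v)=k(t_0)$ and $\Gal(\Omega/\Theta)=L$. The procyclic group
$\Gal(\Omega/k(v))$ is central in $\Gal(\Omega/k(t))$.

Let $f$ be an $L$-polynomial of Kummer type, and write
$k(x)\cap k(v)=k(v)^K=k(y)$ with $K\le\PGL(q)$. By centrality, $k(x)/k(y)$ is
cyclic of some degree $m$ prime to $p$. Also $K\not\ge L$, since otherwise the
monodromy of $f$ would be solvable. As $t^{\pm1}$ has only one pole in $k(x)$,
the group $K$ is transitive on $\Sigma_\infty$. We may assume that $y$ has its
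poles there and that $y=x^m+c$.

Conversely, take such $K$, $c$ and $m$, and suppose $x=(y-c)^{1/m}$ lies in
$\Omega$. Then $k(x)\cap\Theta=k(f(x))$, where $f(x)$ is the highest root of
$t^{\pm1}$ in $k[x]$. The group $\Gal(\Omega/\Theta)$ acts transitively and
nontrivially on the conjugates of $x$ over $k(f(x))$. So $f$ is an
$L$-polynomial, whereas its proper prime-to-$p$ powers are not.

It remains to decide when $x\in\Omega$. By Kummer theory this means that the
divisors of $y-c$ and of some $t_0^i$ are congruent modulo $m$. The first
divisor is $e_c\mathcal O-e_\infty\Sigma_\infty$, where $\mathcal O$ is a
$K$-orbit and $e_c,e_\infty$ are orders of stabilizers. By
Lemma~\ref{transitive}, $\mathcal O\ne\Sigma_0$. So the conditions are
\[
ia_0\equiv0,\qquad e_c\equiv0,\qquad ia_\infty\equiv e_\infty\pmod m.
\]
Now $e_c$ divides $oa_0$, and $a_\infty$ is prime to $a_0$. Hence there is a
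solution $i$ if and only if
\begin{equation}\label{admissible}
m\mid e_c,\quad\text{and either $m\mid a_0$ or $e_\infty$ is even.}
\end{equation}

We now run through the groups in Lemma~\ref{transitive}. If
$\Sigma_\infty=\Sigma_2$, then $K=B$ and $t^{-1}$ is a constant times
$y(y+1)^q$, with $e_0=q(q-1)$, $e_{-1}=q-1$ and $e_\infty=1$. This gives (i).
From now on $\Sigma_\infty=\Sigma_1$, and we ignore constant factors.

Let $K$ be cyclic. Use a coordinate $z$ over $\F_{q^2}$ in which $K$ acts by
roots of unity and $\Sigma_1$ is $z^{q+1}=-1$. Then $y_1=1/(1+z^{q+1})$ maps
$\Sigma_2$ onto $\F_q$, with $e_0=e_1=q+1$ and $e_\infty=1$. So
$g_K=X(X-1)\bigl((X^{q-1}-1)/(X-1)\bigr)^{q+1}$. This polynomial is invariant
under $X\mapsto1-X$, so we may take $c=0$, and we obtain (iii).

Let $K=D$, so that $e_\infty=2$. Take $y=y_1^2+y_1$ for even $q$, and
$y=(2y_1-1)^2-1$ for odd $q$. Then $g_K=g_1$ and $e_0=q+1$. We have
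$g_1(X^m)=g_m(X)^m$ for $m\mid(q+1)/o$, so $c=0$ gives the polynomials $g_m(X)$
and $g_m(X^2)$ in (ii). The only other $e_c>1$ is $e_{-1}=2$ for odd $q$, which
gives (iii) with $m=1$.

Let $K$ be dihedral of order $q+1$. Its invariant is the square root of the
previous $y$, so $g_K=g_1(X^2)$, with $e_0=(q+1)/2$, $e_{\pm\sqrt{-1}}=2$ and
$e_\infty=1$. The choice $c=0$ gives nothing new. By \eqref{admissible}, the
choices $c=\pm\sqrt{-1}$ with $m=2$ require $q\equiv3\pmod4$. Both give
$g_2(X^2+\sqrt{-1})$ up to equivalence, since $g_2$ is odd.

For the groups of Table~A the second condition in \eqref{admissible} is
automatic. Indeed, if $K\le L$ then $e_c\mid a_0$. Otherwise $K=S_4$ with
$q\in\{5,11\}$, and $e_\infty=24/(q+1)$ is even. This gives (v).
\end{proof}

\subsection{Degree $q+1$}\label{qplusone}
Here $G\le\PGammaL(q)$ acts on $\Sigma_1$, the group $I$ is cyclic of order
$q+1$, and the finite indices sum to $q$. By Lemma~\ref{fix}, a nonidentity
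element fixes at most $\sqrt q+1$ points. If there is only one finite branch
point, then it is wild by (T).

\begin{lemma}\label{onewild}
Suppose $n=q+1$ and there is just one finite branch point, with $J_1\le L$.
Then $f$ is equivalent to $X(X+1)^q$, or $q=8$ and $f$ is equivalent to
$X(X^2+\omega X+1)^4$ with $\omega\in\F_4\setminus\F_2$.
\end{lemma}

\begin{proof}
We may assume $J_1\le U$. Then $J$ fixes $\infty$ and acts $\F_p$-affinely on
$\F_q$, where $J_1$ is semiregular. A $J$-orbit of length $l$ in $\F_q$
contributes $l-1+l\sum_{i\ge1}(|J_i|-1)/|J|$ to the index. This is an integer,
so it is at least $l$. As the total is $q$, equality holds for each orbit, and
so all orbits have the same length.

Write $J=J_1\rtimes\langle\sigma\rangle$, with $\sigma$ of order $r$. Since
$p\nmid r$, the element $\sigma$ fixes a point of $\F_q$. Hence $l=|J_1|$ and
$\sum_{i\ge1}(|J_i|-1)=r$, and $f$ is equivalent to $XR(X)^l$ with $XR$
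squarefree. If $l=q$ we are done, so let $l<q$.

If $r=1$, then $|J|=2$ and $J_2=1$, and $E$ would have the negative genus
$1-|G|/(2q+2)$. So $r>1$. The element $\sigma$ fixes $\infty$ and a point in
each of the $q/l$ cosets of $J_1$. By Lemma~\ref{fix} it is conjugate to a
field automorphism, and $q^{1/r}\ge q/l$. Thus
\[
r+1\ge l\ge q^{1-1/r}\ge p^{r-1},
\]
so $(q,r,l)$ is $(9,2,3)$ or $(8,3,4)$. In the first case $I\le\PGL(9)$, and
the fixed field of $G\cap\PGL(9)$ would be a tame quadratic extension with one
branch point.

In the second case we may assume $R=X^2+aX+1$ with $a\ne0$. The two orbits are
isomorphic $J$-sets, so the completions of $k(x)$ at the roots
$\theta,\theta^{-1}$ of $R$ are isomorphic over $k((u))$. If
$u=c_4\pi^4+c_5\pi^5+\cdots$, then $c_4^5/c_5^4$ does not depend on the
uniformizer $\pi$. Its value at $\theta$ is $a^4\theta^5$. So
$\theta^5=\theta^{-5}$, whence $\theta^5=1$ and
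$a=\theta+\theta^{-1}\in\F_4\setminus\F_2$.
\end{proof}

\begin{prop}\label{projective}
For $q\ge5$, every $L$-polynomial of degree $q+1$ is equivalent to $X(X+1)^q$
or to a polynomial of degree $8$ or $9$ in Theorem~\ref{main}{\rm(vii)}.
\end{prop}

\begin{proof}
First suppose there is one finite branch point $Q$. By Lemma~\ref{onewild} we
may assume $J_1\not\le L$. Then $p\mid e$, and $J^1\ne1$ by (HA). If $p$ is
odd, an element of order $p$ in $J^1$ shows that
$\ind Q\ge\frac43(q-q^{1/3})>q$, as $q\ge27$.

If $p=2$, then $q\ge16$. Put $\nu=q-\sqrt q$, so that $3q/4\le\nu<q$. If
$|J|=2$, then $\ind Q=(1+s)\nu/2$ with $s$ odd, which is not $q$. If $|J|=4$,
then $J^1=J$, and \eqref{bounds} gives $\ind Q\ge3\nu/2>q$. If $|J|\ge6$, then
$\ind Q\ge5\nu/6+\nu/2\ge q$. Equality would need $q=16$, $|J|=6$, and an
element of order $3$ with five fixed points, contrary to Lemma~\ref{fix}.

Now suppose there are at least two finite branch points. Each has index at
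least $(q-\sqrt q)/2$. A wild one has index at least $q$, or else $p\mid e$ and
it has index at least $q-q^{1/p}$. In the latter case
$(q-\sqrt q)/2>q^{1/p}$. So all are tame. By Grothendieck's theorem
\cite[XIII, Cor.~2.12]{SGA}, $G$ is generated by inertia generators with
product one. These are the branch cycles of an indecomposable complex
polynomial. By M\"uller's classification of such cycles \cite[\S2.2]{Mu}, there
are exactly two finite branch points, and their orders are $(2,4)$ with
$q\in\{5,9\}$, or $(2,3)$ with $q\in\{7,8\}$, or $(3,3)$ with $q=8$. The cycle
types follow from \eqref{RH}. Note that $f$ is indecomposable.

For $q=5$ the types are $4\cdot1^2$ and $2^21^2$. Take $f=X^4(X^2+aX+b)$, so
that $f'=X^3(X^2-b)$ with $b\ne0$. Then $f(\sqrt b)=f(-\sqrt b)$ forces $a=0$,
and $f$ decomposes.

For $q=7$ the types are $3^21^2$ and $2^31^2$. Take
$f=(X^2+1)^3(X^2+bX+2-a)$, where $b\ne0$. Then $f'=(X^2+1)^2R$ with
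$R=X^3+aX+b$, and $f$ differs by a constant from $R^2(X^2+bX+b_0)$. The
coefficients of $X^5$, $X^6$ and $X^4$ give in turn $a=4$, $b_0=0$ and $b^2=1$.
So $f$ is equivalent to $f_*$.

For $q=8$ tameness forces both types to be $3^21^3$. Write $f=\sum a_iX^i$ with
$a_9=1$. Then $f'=R^2$, where $R=\sum r_iX^i$ is a monic squarefree quartic, so
$a_7=r_3^2$ and $a_3=r_1^2$. The second Hasse derivative
$a_7X^5+a_6X^4+a_3X+a_2$ is divisible by $R$. If $r_3\ne0$, translate $X$ to
make $r_1=0$; the coefficient of $X$ then gives $r_0=0$, which is impossible.
So $r_3=0$ and $r_1\ne0$, whence $a_6=r_1$ and $r_2=0$. We may now assume
$R=X^4+X$, so that $f=X^9+a_8X^8+X^6+a_4X^4+X^3+a_0$. The values of $f$ on
$\F_4$ sum to $1$. But they are equal in pairs, a contradiction.

For $q=9$ the types are $4^21^2$ and $2^31^4$. Take
$f=(X^2-1)^4(X^2+bX+1-a)$, so that $f'=(X^2-1)^3R$ with $R=X^3+aX-b$. Here
$ab\ne0$. The remainder of $f$ modulo $R$ must be constant. Its coefficients
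of $X$ and $X^2$ are
\[
a^2b(a^2+1)\quad\text{and}\quad a(b^2-a^3+a^2-a-1).
\]
Hence $a^2=b^2=-1$, and after replacing $X$ by $\pm X$ we may write $a=b=i$.
The critical values are $0$ and $-1$. The squarefree polynomial $f-(1-i)$ has
exactly three roots in $\F_9$, namely $0$, $-i$ and $1-i$. So the arithmetic
monodromy group over $\F_9$ has an element with exactly three fixed points.
That group normalizes $L$ and so lies in $\PGammaL(9)$, which contradicts
Lemma~\ref{fix}.
\end{proof}

\begin{prop}\label{seven}
The polynomials in Theorem~\ref{main}{\rm(vii)} are $L$-polynomials.
\end{prop}

\begin{proof}
We use the correspondence between pairs of permutations whose product is a full
cycle, up to conjugacy, and bicoloured plane trees \cite{LZ}.

Let $q=7$. We have $f_*+2=X(X+1)(X^3+4X+1)^2$, so $f_*$ is tame with finite
cycle types $3^21^2$ and $2^31^2$. There are four plane trees with these
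valencies, of which two have a central symmetry. Consider on $\Line(\F_7)$ the
pairs consisting of $z\mapsto2z$ and $z\mapsto(z+1)/(az-1)$, for $a=1,3$. They
have the required types and generate $\PGL(7)$. Their products are $8$-cycles
which are not conjugate in $\PGL(7)$, and this group is self-normalizing in
$S_8$. So they account for both asymmetric trees. The tree of $f_*$ is
asymmetric, because $f_*$ is not a polynomial in a quadratic. Hence $f_*$ has
monodromy group $\PGL(7)$.

Let $E_0$ be the Galois closure of $f_*$, and write $u=f_*(y)$. The cyclic
cubic subextension of $E_0/k(y)$ ramifies just at $y=1$ and $y=-2$, so it is
generated by a cube root of $(y-1)/(y+2)$. As $u=(y^2+1)^3(y-1)(y+2)$, the
field $E_0(u^{1/3})$ contains the cube roots of $y-1$ and of $y+2$. Let $x$ be
one of them. The group of $E_0(u^{1/3})$ over $k(u)$ is $\PGL(7)\times C_3$,
and the fixed field of $L$ is $k(u^{1/3},\sqrt{u+2})$. This meets $k(x)$ in
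$k(u)$, since $u$ and $u+2$ have simple zeros in $k(x)$. So $L$ is transitive
on the conjugates of $x$.

Let $q=8$. We lift to characteristic zero. Let $a^2-5a+7=0$, and put
\[
A=X^2+aX+1,\qquad R=X^4+\tfrac{18}7aX^3+\tfrac95(a^2+2)X^2+6aX+9.
\]
Then $R+2XR'=9A^2$, so $(XR^2)'=9RA^2$. Modulo $A$ we have
$R\equiv\frac8{35}\bigl(a(8-a^2)X+28-a^2\bigr)$, and the equation for $a$ shows
that $XR^2$ is congruent to a nonzero constant. Thus $XR^2$ has finite cycle
types $2^41$ and $3^21^3$. There are just two plane trees with these valencies,
and they are mirror images. The group $\PGammaL(8)$ occurs with these types
\cite[\S2.2]{Mu}, so it is the geometric monodromy group of $XR^2$. Being
self-normalizing in $S_9$, it is also the arithmetic one.

Modulo $2$, the polynomial $XR^2$ becomes $X(X^2+\omega X+1)^4$. So the
geometric monodromy group of the latter is a subgroup of $\PGammaL(8)$. Its
order is divisible by $9$ and by $4$, so it contains $L$.
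\end{proof}

\section{Proof of Theorem~\ref{main}}

Section~4 shows that (i)--(vii) consist of $L$-polynomials. The same holds for
(viii), since $\PSL(4)\cong\PSL(5)\cong A_5$ and $\PSL(9)\cong A_6$. Now let
$f$ be any $L$-polynomial, and write $f=g\circ h$ as in Section~2.

\begin{lemma}\label{meet}
The inertia groups of finite places meet $C$ trivially. So $f$ and $g$ have the
same branch points, and a finite branch point of $h$ has isomorphic inertia
groups in $E/k(y)$ and $E_0/k(y)$.
\end{lemma}

\begin{proof}
Suppose the inertia group over $Q$ meets $C$ nontrivially. As $C$ is normal and
semiregular, every point of $g^{-1}(Q)$ has index at least $|C|/2$ for $h$. By
\eqref{RH} for $h$, there is just one such point. Then $g$ is equivalent to a
power of $X$, which is false.
\end{proof}

The roots of $h(X)-y$ correspond to the elements $\kappa$ of $(L\cap K)/N$. Let
$\gamma\in HC$ have images $\tau$ and $\psi$ in $K/N$, via $HC/C=K$ and
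$G/L\cong K/N$ respectively. By \eqref{action}, $\gamma$ acts as
\begin{equation}\label{twist}
\kappa\longmapsto\tau\kappa\psi^{-1}.
\end{equation}
Its fixed points, if any, form a coset of the centralizer of $\tau$ in
$(L\cap K)/N$. We apply this to the inertia generators of order two at the
places of $k(y)$ over one place $Q$. Here $\tau$ depends on the place, but the
conjugacy class of $\psi$ depends only on $Q$.

By Lemmas \ref{degrees}, \ref{sporadic} and~\ref{AS} and Theorems \ref{family},
\ref{curve} and~\ref{known}, one of the following five cases occurs.

\subsection{A left factor of Kummer type}\label{casekummer}
Suppose $K$ is transitive on $\Sigma_1$, and $g$ has a nonlinear left factor of
Kummer type. Suppose also that this factor has degree $d$ or that $q$ is prime.
Then $E_0\subset\Omega$, and $F/k(u)$ is tame at $0$ and unramified at the
other finite places. If $F$ is tame at $\infty$, then $F\subset\Theta$ by (T).
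In that case $E\subset\Omega$, and Proposition~\ref{kummer} applies to $f$.

Assume $F$ is wild at $\infty$. Then $p$ divides $|K|$, so $p=2$, $K=D$,
$g=g_m$ and $G=L\times C$, with $C\cong D/N$. The image of $I$ in $C$ has a
nontrivial normal $2$-subgroup, so it has order $2$. Also $|\bar I\cap D|=2$.
Thus $I\cap HC$ is a $2$-group. It is transitive on $|C|$ points, so $|C|=2$
and $n=q(q-1)$. Since $B$ has no quotient of order $2$, we may take
$I=B\times C$. The normal $2$-subgroups of $I$ are $1$, $C$, $U$ and
$U\times C$.

By (HA) we have $C\le I^1$, so $\sw\infty\ge n/2$. A finite inertia group has
order dividing $q+1$, and its nonidentity elements fix one root of $g(X)-u$,
hence at most two roots of $f(X)-u$. A finite branch point would thus have
index at least $\frac23(n-2)$, contrary to \eqref{RH}. Hence $m=q+1$. Then
$U\le I^s$ for $s=(q+1)/(q-1)$, so $\sw\infty\ge s(n-n/q)=q^2-1$. This also
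contradicts \eqref{RH}.

\subsection{A left factor $f_\lambda$}
Here $K\le D$. If $K\ne D$, then $K$ has index two and is regular on
$\Sigma_1$. By Lemma~\ref{reflections}, $E_0^K/E_0^D$ would have at least two
finite branch points, which is impossible for a quadratic polynomial. So $K=D$,
and we may assume $g=f_\lambda$. Suppose $m:=|C|>1$. Then $N$ lies in the
cyclic subgroup of index two in $D$. So $m$ is even, and $K/N$ is dihedral of
order $om$.

Let $q$ be even. At each of the $q/2$ places in Lemma~\ref{reflections}, the
permutation \eqref{twist} has at most two fixed points. As the ramification is
wild, $(q/2)(m-2)\le m-1$. So $m=2$, and we may take $h=X^2+aX$ with $a\ne0$.
By \eqref{twist}, the Artin--Schreier class $y/a^2$ of $k(x)/k(y)$ is the class
of $E_0^N/k(y)$ plus a class coming from $k(u)$. By Proposition~\ref{double}
the same holds for the class $y$. So the class $(1+a^{-2})y$ comes from $k(u)$.
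By Lemma~\ref{noquad} this forces $a=1$.

Let $q$ be odd, and suppose $m\ge4$. By Lemma~\ref{reflections}, at least three
places have inertia generated by a reflection of $D$ outside $L$. At each of
them \eqref{twist} has at most two fixed points, so $3(m-2)/2\le m-1$. Hence
$m=4$, there are exactly three such places, and $h$ has no other finite branch
point. As $m\mid q+1$, we get $q=7$, and $N$ is the centre of $D$. Over the
other branch point of $g$ there are places with $\tau=1$ and places with
$\tau\ne1$. They cannot all have $\tau=\psi$, so one of them is a branch point
of $h$, a contradiction.

Thus $m=2$, and $K/N$ is abelian. The places belonging to one class of
reflections all have the same $\tau$ and $\psi$, and there are at least two of
them. So the unique finite branch point of $h$ is the remaining place $y=0$,
and $f$ is equivalent to $f_\lambda(X^2)$.

\subsection{A left factor as in Theorem~\ref{main}(vi)}
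Here $\bar G=L$, and $E_0$ has genus $d$. By Theorem~\ref{known},
$\deg g\ne d$, so $|K|\ne q+1$. As $K$ is transitive on $\Sigma_1$, it is all
of $S_4$ or $A_5$. Suppose $C\ne1$. By Lemma~\ref{regular} we have $N\ne1$, so
$q=7$ and $N\le A_4$. Passing to the left factor of $f$ which corresponds to
$HA_4$, we may assume that $N=A_4$ and $\deg h=2$. Over each finite branch
point of $g$ lie one place with $\tau=1$ and two with $\tau\ne1$, from the two
classes of involutions in $S_4$. So $h$ has at least two finite branch points,
which is impossible. Hence $f=g$ is as in (vi).

\subsection{A left factor with $(q,n_0)=(5,5)$ or $(9,6)$}
If $\deg g>n_0$, then $K$ normalizes a subgroup of $L$ of order $(q+1)/2$. The
normalizer of that subgroup has index $d$, so we are in an earlier case. Thus
we may assume $\deg g=n_0$. If $C=1$ we obtain (viii), so suppose $C\ne1$.

If $q=9$, then $L\cap K=A_5$, so $N=1$ and $n=360$. The cyclic group $I/I_1$
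has order divisible by $8$. But $G$ embeds in $S_6\times S_5$, which has no
element of order $8$.

If $q=5$, then $K$ is $A_4$ or $S_4$, and $F/k(u)$ is tame. By
Lemma~\ref{regular} and (T) we have $N\ne1$, so $|N|=4$ and $\deg h=3$. Since
$3\nmid|\bar I|$, we have $C\le I$. The image of $I$ in $K/N\le S_3$ is cyclic,
so it equals that of $C$. Hence $\bar I\le L$, and by \eqref{RH} the finite
indices of $g$ sum to at most $2$.

If $K=S_4$, then some finite inertia group of $g$ is generated by a
transposition. By \eqref{twist} its three fixed points give three branch points
of $h$, which is too many. So $K=A_4$. The cubic extension $F/k(u)$ ramifies at
a finite place, so $g$ has a single finite branch point, of type $3\cdot1^2$.
Writing $g=X^3(X^2+aX+b)$, we get $a=0$ from $\deg g'=2$. So this ramification
determines $g$ up to equivalence. The polynomial in (v) with $K=A_4$ and $m=1$
has the same ramification. Thus $g$ has Kummer type, and
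Section~\ref{casekummer} applies.

\subsection{The case $\deg g=q+1$}
Since $\bar I$ is regular, $I\cap HC=I\cap C$, and so $C\le I$. By
Lemma~\ref{regular} and (T) we have $N\ne1$. Hence $N$ contains the unique
minimal normal subgroup $U$ of $L\cap K$, and $C$ is cyclic of some order $m$
dividing $(q-1)/o$. If $m=1$, then $f$ is listed, by
Proposition~\ref{projective} or, for $q=4$, by (viii). Let $m>1$.

If $q=4$, then $G$ lies in $\Gamma\mathrm L_2(4)$, acting on the $15$ nonzero
vectors, and nonidentity elements fix at most three of them. The finite indices
of $f$ sum to $14$. A tame branch point contributes at least $8$, and a wild
one at least $12$. So there is just one, say $Q$. Suppose
$\bar J_1\not\le L$. Then $\sw Q\ge6$ by (HA), so \eqref{bounds} forces
$|J|=2$. But then $6$ divides $\ind Q=14$. Hence $\bar J_1\le L$, and $g$ is
equivalent to $X(X+1)^4$ by Lemma~\ref{onewild}.

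So for every $q$, the polynomial $g$ is one of those in
Proposition~\ref{projective}. Suppose $g=X(X^2+\omega X+1)^4$, so that
$\bar G=\PGammaL(8)$. Then $I$ has odd order and is cyclic. It contains $C$,
and by (T) it maps onto $\bar G/L$. So it maps onto $K/N$, which is nonabelian
of order $21$. This is a contradiction.

In the remaining cases $\bar G=\PGL(q)$, and $K/N$ is abelian. By
\eqref{twist}, $k(x)/k(y)$ is cyclic, so we may take $h=X^m+c$. By
Lemma~\ref{meet}, $m$ divides the ramification index of $y=c$ in $E_0/k(y)$.
For $g=X(X+1)^q$ this gives $c\in\{0,-1\}$, and $f$ is as in (i). For $g=f_*$
it gives $m=3$ and $c\in\{1,-2\}$, and $f$ is as in (vii). This proves
Theorem~\ref{main}.\qed

\appendix
\section*{Appendix. Facts about $\PGL(q)$}
\setcounter{thm}{0}
\renewcommand{\thethm}{A.\arabic{thm}}

Recall that $\Aut(L)=\PGammaL(q)$. The only nonregular orbits of $\PGL(q)$ on
$\Line(k)$ are $\Sigma_1$ and $\Sigma_2$, with stabilizers of orders $q(q-1)$
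and $q+1$. By Dickson's theorem \cite{Di}, a subgroup of $\PGL(q)$ lies in a
Borel subgroup or in a dihedral group of order $2(q\pm1)$, or is $A_4$, $S_4$
or $A_5$, or is conjugate to $\PSL(q_0)$ or $\PGL(q_0)$ for a subfield
$\F_{q_0}$. Comparing orders and orbit lengths gives the first lemma.

\begin{lemma}\label{transitive}
Let $K\le\PGL(q)$ not contain $L$. Then $K$ is transitive on $\Sigma_2$ if and
only if it is conjugate to $B$. It is transitive on $\Sigma_1$ if and only if
it is cyclic of order $q+1$, or conjugate to $D$, or (for odd $q$) conjugate to
the dihedral subgroup of $D$ which is regular on $\Sigma_1$, or listed in
Table~A.
\end{lemma}

\begin{lemma}\label{maximal}
Let $L\le G\le\PGammaL(q)$, and let $M\not\ge L$ be a maximal subgroup of $G$
which is transitive on $\Sigma_1$. Then $|G\col M|=d$, or $(q,|G\col M|)$ is one
of the six pairs in Lemma~\ref{degrees}. For the last four pairs $G=L$, and $M$
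is $S_4$ if $q=7$ and $A_5$ otherwise.
\end{lemma}

\begin{proof}
We use the list of maximal subgroups in \cite{Gi}. The orbits of the normal
subgroup $L\cap M$ on $\Sigma_1$ have equal lengths. This excludes Borel
subgroups, subfield subgroups, and dihedral groups of order $2(q-1)/o$. The
dihedral groups of order $2(q+1)/o$ give index $d$. Otherwise $q=p$ and $M$ is
$A_4$, $S_4$ or $A_5$, or else $q=p^2$ and $M$ is $A_5$ or $S_5$. As $q+1$
divides $|M|$, the pair $(L\cap M,q)$ is in Table~A. For prime $q$, subgroups
$S_4$ and $A_5$ of $L$ are self-normalizing in $\PGL(q)$. The result follows.
\end{proof}

\begin{lemma}\label{factor}
Let $M_1,M_2\le\PGammaL(q)$ satisfy $L\subseteq M_1M_2$. If $M_1$ has a
nontrivial normal $p$-subgroup, then $M_2$ is transitive on $\Sigma_1$ and has
no such subgroup.
\end{lemma}

\begin{proof}
The fixed points of a nontrivial $p$-group form a proper nonempty subset of
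$\Sigma_1$. So it suffices to show that $M_1$ and $M_2$ cannot preserve proper
nonempty subsets $Z_1$ and $Z_2$ respectively. If they did, then
$|Z_1\cap\ell Z_2|$ would be independent of $\ell\in L$. Since $L$ is doubly
transitive, it acts irreducibly on the vectors of sum zero in
$\mathbb Q^{\Sigma_1}$. So the differences of the indicator functions of the
sets $\ell Z_2$ span those vectors. The indicator function of $Z_1$ would be
orthogonal to all of them, hence constant.
\end{proof}

\begin{lemma}\label{fix}
An element of $\PGammaL(q)$ of order $r>1$ which fixes at least three points of
$\Sigma_1$ is conjugate to a field automorphism, and fixes exactly $q^{1/r}+1$
points. The same conclusions hold for elements of prime order $r$ outside
$\PGL(q)$. The centralizer in $L$ of a nonidentity element of $\PGammaL(q)$ has
order less than $(q^2-1)/o$.
\end{lemma}

\begin{proof}
For the first assertion, move three fixed points to $0$, $1$ and $\infty$. The
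second is a case of Lang's theorem (see \cite[Appendix]{GZ}). For the third we
may assume the element has prime order. Its centralizer in $L$ then has order
at most $q+1$ if it lies in $\PGL(q)$, and at most $\sqrt q\,(q-1)$ otherwise.
\end{proof}

\begin{lemma}\label{reflections}
In cases {\rm(c)} and {\rm(d)} of Theorem~\ref{known}, the finite branch points
of $E/E^D$ are as follows. For even $q$ there are $q/2$ of them, all with
inertia generated by reflections of $D$. For odd $q$, one has inertia group the
centre of $D$. Another $(q+1)/2$, over the same place of $k(u)$, belong to the
class of reflections without fixed points on $\Sigma_1$. The last $(q-1)/2$
belong to the other class. The first class lies in $L$ exactly when
$q\equiv3\pmod4$, and the second exactly when $q\equiv1\pmod4$.
\end{lemma}

\begin{proof}
The number of places belonging to the class of an involution $\tau\in D$ is
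$|C_{\PGL(q)}(\tau)\col C_D(\tau)|$. For even $q$ these centralizers have
orders $q$ and $2$. For odd $q$, the two classes of involutions in $\PGL(q)$
have no fixed points and two fixed points on $\Sigma_1$, with centralizers of
orders $2(q+1)$ and $2(q-1)$. The second contains $z\mapsto-z$, and exactly one
lies in $L$. A reflection has centralizer of order $4$ in $D$.
\end{proof}

\end{document}
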